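\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\bCP}{\overline{\mathbb{CP}}{}^2}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}{Question}

\begin{document}

\title[Euler characteristics of symplectic 4-manifolds]{On the Euler characteristic of symplectic 4-manifolds with a given fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely presented group with $r$ relations is the fundamental group of a closed minimal symplectic 4-manifold with signature $-1$ and Euler characteristic at most $2r+7$, whatever the number $g$ of generators. The best previous general bound was $4(g+r)+10$. The coefficient of $r$ is optimal. For an infinite family of groups we also find the exact minimum of the sum of the Euler characteristic and the signature.
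\end{abstract}

\maketitle

\section{Introduction}

Given a finitely presented group $G$, write $\M(G)$ for the class of closed symplectic 4-manifolds whose fundamental group is $G$. By a theorem of Gompf \cite{Gompf} this class is never empty. Baldridge and Kirk \cite{BK} asked how small the Euler characteristic $\chi$ can be on $\M(G)$, and likewise $\chi+\sigma$, where $\sigma$ is the signature. Their main theorem turns a presentation with $g$ generators and $r$ relations into a member of $\M(G)$ with $\chi=12(g+r+1)$.

The purpose of this article is to remove the dependence on $g$ and to find the right coefficient of $r$. The principal result is the following.

\medskip

\noindent{\bf Theorem \ref{main}.} {\em Suppose that $G$ is presented by $g\ge1$ generators and $r$ relations. For every integer $m\ge r/2$ there is a minimal $M\in\M(G)$ with
$$\chi(M)=4m+5,\qquad \sigma(M)=-1.$$
If the relators have linearly dependent images in $\ZZ^g$, for instance if $r>g$, then $m\ge (r-1)/2$ suffices. The same conclusions hold for the product of $G$ with any cyclic group.}

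\medskip

So $\min_{\M(G)}\chi\le 2r+7$ in all cases. For each $r$ there is a group with two generators and $r$ relations for which every closed oriented 4-manifold has $\chi\ge 2r-2$, so the coefficient $2$ cannot be lowered. A bound with a negative coefficient of $g$ would give a negative answer to Gompf's open question whether symplectic 4-manifolds with $\chi<0$ must be ruled, up to blowing up. For some groups the theorem gives an exact answer.

\medskip

\noindent{\bf Theorem.} {\em Let $G$ be the direct product of $\ZZ$ and two free groups of odd ranks $k$ and $\ell$. Then the minimum of $\chi+\sigma$ on $\M(G)$ is $2k\ell+2$, and the minimum of $\chi$ differs from this number by at most one.}

\medskip

\noindent Theorem \ref{exact} treats a larger class of products.

The minimal Euler characteristic of a smooth 4-manifold with given fundamental group was introduced by Hausmann and Weinberger \cite{HW} and studied further by Kotschick \cite{Kot1}. Kotschick \cite{Kot2} also showed that the symplectic minimum can exceed the smooth one by an arbitrary amount. Baldridge and Kirk lowered their bound to $8(g+r)+12$ in \cite{BK2} and to $6(g+r)+10$ in \cite{BK4}. Yazinski \cite{Yaz}, using a construction of Fintushel, Park and Stern \cite{FPS}, reached $\chi=4(g+r)+10$ with $\sigma=-2$. This is the best earlier bound we know of that applies to all groups. Smaller examples exist for special groups; for instance every cyclic group is realized with $\chi=5$ (see \cite{BK5}).

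We keep from \cite{BK} the idea of storing a group in the monodromy of a fibered 3-manifold, where it contributes nothing to $\chi$. The way we kill loops is adapted from constructions of small exotic manifolds. The surface in Lemma \ref{lemW} is modeled on the braided surface of Akhmedov and Park \cite{AP}. The manifold in Lemma \ref{lemZ} is a version of the surgered products of surfaces in \cite{BK3,FPS,AP}, and the use of one commutation relation to collapse its group goes back to \cite{BK3,AP}. See \cite{Kirk,BK5} for recent accounts in genus two. We give complete proofs of the versions we need.

What is new is the surface along which we sum. Instead of using a torus for each relation, we put $2m$ arbitrary relators on a single symplectic surface of genus $m+1$, inside a manifold with $\chi=0$. The length of the relators affects the genus of the fiber of the 3-manifold, but not the genus of this surface.

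Section \ref{sec:known} recalls a lower bound and the constructions to be used. Section \ref{sec:kill} shows how to kill all but one of the standard generators of a suitable symplectic surface. The main theorem is proved in Section \ref{sec:upper}. In Section \ref{sec:classes} we apply it to several classes of groups and compare it with the lower bound, and Section \ref{sec:final} describes what remains open.

\section{Some known bounds and constructions}\label{sec:known}

\subsection{A lower bound}
A closed symplectic 4-manifold is almost complex, and so
\begin{equation}\label{mod4}
\chi+\sigma\equiv0\pmod 4.
\end{equation}
We will combine this with the following well-known estimate (cf.\ \cite{Kot1}).

\begin{lem}\label{lower}
If $H^4(G;\RR)=0$, then every closed oriented 4-manifold $M$ with fundamental group $G$ satisfies
$$\chi(M)-|\sigma(M)|\ge 2-2b_1(G)+2b_2(G).$$
\end{lem}

\begin{proof}
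The classifying map embeds $H^2(G;\RR)$ in $H^2(M;\RR)$ as an isotropic subspace. Hence $b^\pm(M)\ge b_2(G)$, while $\chi\pm\sigma=2-2b_1+2b^\pm$.
\end{proof}

\subsection{Sums and double points}
The next statement combines \cite[Theorem 1.4]{Gompf} with \cite[Theorem 1.1]{Usher}.

\begin{thm}[Gompf, Usher]\label{sum}
For $i=1,2$ let $S_i$ be a closed connected symplectic surface of square zero in a closed symplectic 4-manifold $X_i$. Choose trivializations of the two normal bundles and an orientation-preserving diffeomorphism $S_1\to S_2$. Then the resulting fiber sum is symplectic. It is minimal if the $S_i$ have positive genus, neither $X_i$ is an $S^2$-bundle, and neither $X_i-S_i$ contains an embedded symplectic sphere of square $-1$. \qed
\end{thm}

Suppose that two symplectic surfaces meet transversely and positively at a point. After an isotopy through such pairs, supported in a small ball, they look like the coordinate axes of $\CC^2$ near that point (see \cite[Section 2]{Gompf}). One may then {\em resolve} the double point, replacing it by an annulus modeled on $\{z_1z_2=\text{const}\}$, or {\em blow it up} and take the proper transform. The new surface is symplectic. In either case its complement in the ball, or in the blown-up ball, has infinite cyclic fundamental group, and the meridian of each of the two original branches is a generator.

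\subsection{Surfaces}\label{surfaces}
Paths are composed from left to right, $[a,b]=aba^{-1}b^{-1}$, and $\nc{\ }$ denotes normal closure. Let $F$ be a compact connected oriented surface whose boundary is empty or connected. Let $z$ be a base point, lying on $\partial F$ if there is a boundary. By {\em standard generators} of $\pi_1(F,z)$ we mean the images $a_i,b_i$ of the usual generators of a model surface under an orientation-preserving diffeomorphism. Thus $\prod[a_i,b_i]$ is trivial or is the boundary loop.

The substitutions $a_i\mapsto a_ib_i$ and $b_i\mapsto b_ia_i$, each fixing the other generators, are induced by Dehn twists. Composing them gives a diffeomorphism $\kappa$, equal to the identity near $\partial F$, with
\begin{equation}\label{kappa}
\kappa_*(a_i)=a_ib_i,\qquad \kappa_*(b_i)=b_ia_ib_i .
\end{equation}
The relations $x=\kappa_*(x)$ kill all of $\pi_1F$.

Two elementary remarks will be used more than once.

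\smallskip
\noindent(A) Let $\psi$ be a diffeomorphism supported in the interior of a subsurface $R\subset F$, with $z\notin\operatorname{int}R$. In any quotient of $\pi_1(F,z)$ in which all loops in $R$ are trivial, $\psi_*(x)=x$ for every $x$. Indeed $\psi$ replaces each arc of $x$ in $R$ by an arc in $R$ with the same ends.

\smallskip
\noindent(B) Suppose that some curves in $F$ have finitely many transverse double points, all inside a disk $D$. At each double point attach a small tube to $F$ and lead one strand across it, as over a bridge. (This familiar device is used for a similar purpose in \cite{ABKP}.) The double points disappear, $D$ becomes an oriented surface $U$ with connected boundary, and $F$ becomes a surface $F^+$. The isomorphism $\pi_1F^+/\nc{\pi_1U}\cong\pi_1F$ takes each new curve to the old one.

\subsection{Circle bundles over mapping tori}
Let $F$ and $z$ be as above and write $S^1=\RR/\ZZ$. Let $\phi$ be an orientation-preserving diffeomorphism of $F$ which is the identity near $z$ and $\partial F$. By Moser's theorem we may isotope $\phi$ so that it preserves a given area form $\omega_F$. Let $e:\pi_1(F,z)\to\ZZ$ be a homomorphism, and represent it by a smooth map $f:F\to S^1$ which vanishes near $z$ and $\partial F$. Define
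$$N(\phi,e)=\big(F\times[0,1]\times S^1\big)\big/\ (x,1,\theta)\sim(\phi(x),0,\theta+f(x)).$$
Let $\tau$ be the coordinate on $[0,1]$, and let $\rho(\tau)$ equal $0$ near $0$ and $1$ near $1$. The closed form
\begin{equation}\label{omega}
\omega=\omega_F+d\tau\wedge\big(d\theta+\rho(\tau)\,df\big)
\end{equation}
is compatible with the identification, and $\omega^2=2\,\omega_F\wedge d\tau\wedge d\theta$. So it is symplectic. Such forms are due to Thurston \cite{Thurston} and to Fern\'andez, Gray and Morgan \cite{FGM}.

Translation in $\theta$ is a free circle action on $N(\phi,e)$, whose orbit space is the mapping torus of $\phi$. Recall that a closed oriented 4-manifold with a free circle action has $\chi=\sigma=0$.

Let $t$ and $s$ be the $\tau$-circle and the $\theta$-circle through $(z,0,0)$. As $N(\phi,e)$ is a mapping torus with fiber $F\times S^1$, its fundamental group is generated by $\pi_1F$, $s$ and $t$, subject to $[t,s]=1$ and
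\begin{equation}\label{pi1N}
[x,s]=1,\qquad t^{-1}xt=\phi_*(x)s^{e(x)}\qquad(x\in\pi_1F).
\end{equation}
The relations (\ref{pi1N}) already hold in the union of $F\times\{0\}\times S^1$ and $F\times[0,1]\times\{0\}$. Therefore {\em they hold in the complement of the surface $F\times\{\frac12\}\times\{\frac12\}$.}

\section{Killing the loops on a symplectic surface}\label{sec:kill}

This section is devoted to the following proposition. The circle action in it need not preserve the symplectic form.

\begin{prop}\label{kill}
Let $N$ be a closed aspherical symplectic 4-manifold with a free circle action and orbit map $\pi:N\to Y$. Let $\Sigma\subset N$ be a closed connected symplectic surface of genus $n\ge1$, with standard generators $a_1,b_1,\dots,a_n,b_n$, and let $d\subset N$ be a circle. Assume that
\begin{enumerate}
\item $\pi$ embeds each of $\Sigma$ and $d$, and their images meet transversely in exactly one point;
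\item the torus $T=\pi^{-1}(\pi(d))$ is symplectic, and $\Sigma\cdot T=+1$.
\end{enumerate}
Then there is a closed minimal symplectic 4-manifold $M$ with $\chi(M)=4n+1$, $\sigma(M)=-1$ and
$$\pi_1M\cong\pi_1N/\nc{d,\ b_1,\ a_2,b_2,\dots,a_n,b_n}.$$
\end{prop}

The manifold $M$ will be the sum of two pieces along a surface of genus $n+1$. The first piece depends only on $n$.

\begin{lem}\label{lemZ}
For each $n\ge1$ there is a closed aspherical symplectic 4-manifold $Z$ with $\chi(Z)=\sigma(Z)=0$ which contains a symplectic surface $S_Z$ of genus $n+1$ and square zero. There are standard generators $a_0,b_0,\dots,a_n,b_n$ on a push-off of $S_Z$, and elements $u,v\in\pi_1(Z-S_Z)$, with the following properties.
\begin{enumerate}
\item In $\pi_1(Z-S_Z)$ the meridian of $S_Z$ is conjugate to $[u,v]^{\pm1}$, the elements $a_0$ and $v$ commute, and
\begin{align}
u^{-1}a_0u&=a_0b_0, & u^{-1}b_0u&=b_0v,\label{Z0}\\
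v^{-1}a_1v&=a_1b_1, & v^{-1}b_1v&=b_1u^{-1},\label{Z1}\\
v^{-1}a_iv&=a_ib_i, & v^{-1}b_iv&=b_ia_ib_i\qquad(i\ge2).\label{Z2}
\end{align}
\item The group $\pi_1Z/\nc{u,v,b_0,b_1,a_2,b_2,\dots,a_n,b_n}$ is free on $a_0,a_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a closed surface of genus $n+1$ with an area form. Cut it along a circle $C$ through the base point into a surface $F_0$ with standard generators $a_0,b_0$ and a surface $F_1$ with standard generators $a_1,\dots,b_n$. For $j=0,1$ let $\phi_j:F_j\to F_j$ send $a_j$ to $a_jb_j$ and fix $b_j$. Let $\phi_1$ act on $a_i,b_i$ for $i\ge2$ as in (\ref{kappa}). Let $e_j$ equal $1$ on $b_j$ and $0$ on the other generators of $\pi_1F_j$.

Both manifolds $Z_j=N(\phi_j,e_j)$ have boundary $C\times S^1\times S^1$. Form $Z$ by gluing $\partial Z_0$ to $\partial Z_1$ via
$$(x,\tau,\theta)\mapsto(x,\theta,-\tau).$$
Near the boundaries the forms (\ref{omega}) equal $\omega_F+d\tau\wedge d\theta$, so they fit together to make $Z$ symplectic. Each $Z_j$ is aspherical with $\pi_1$-injective boundary, so $Z$ is aspherical. Each $Z_j$ is the complement of a copy of $D^2\times T^2$ in a closed manifold with a free circle action, so $\chi(Z)=\sigma(Z)=0$ by additivity.

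For $0\le\lambda\le\frac12$ the surfaces $F_0\times\{(\lambda,\lambda)\}\subset Z_0$ and $F_1\times\{(\lambda,-\lambda)\}\subset Z_1$ join to form a closed symplectic surface, and these closed surfaces are disjoint and parallel. Let $S_Z$ be the one with $\lambda=\frac12$, and use the one with $\lambda=0$ as the push-off. Let $u$ and $v$ be the loops $t$ and $s$ of $Z_0$. In $Z_1$ they are $s^{-1}$ and $t$. They are the coordinate circles of the torus $\{z\}\times S^1\times S^1$, which meets $S_Z$ transversely in one point; this gives the assertion about the meridian. The other relations in (1) are instances of (\ref{pi1N}), which holds in the complement of $S_Z$.

By van Kampen's theorem, $\pi_1Z$ is generated by $u,v$ and the $a_i,b_i$. Its defining relations are (\ref{Z0})--(\ref{Z2}), the relation $\prod[a_i,b_i]=1$, and relations saying that $u$ or $v$ commutes with certain generators. All of them become trivial when every generator other than $a_0$ and $a_1$ is set equal to $1$. This proves (2).
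\end{proof}

The second piece is a blow-up of $N$. A {\em lift} of a based loop on an embedded surface will mean a based loop in the boundary of a tubular neighborhood which projects to it. The lifts of a given loop differ by arbitrary powers of the meridian.

\begin{lem}\label{lemW}
In the situation of Proposition \ref{kill}, the blow-up $W=N\#\bCP$ contains a symplectic surface $S$ of genus $n+1$ in the class $[\Sigma]+2[T]-2[E]$, where $E$ is the exceptional sphere. This class has square zero. There are standard generators $a_0,b_0,\dots,a_n,b_n$ of $\pi_1S$ such that
\begin{enumerate}
\item in $\pi_1W=\pi_1N$, the loop $b_0$ is conjugate to $d^{\pm1}$, and $a_i,b_i$ for $i\ge1$ are conjugate to the given generators of $\pi_1\Sigma$;
\item some lift of $a_0$ commutes with some lift of $b_1$ in $\pi_1(W-S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a tubular neighborhood $D^2\times S^1$ of $\pi(d)$ which meets $\pi(\Sigma)$ in one meridian disk, and trivialize the circle bundle over it. This gives coordinates $(\zeta,q,\theta)\in D^2\times S^1\times S^1$ around $T=\{\zeta=0\}$, where $D^2\subset\CC$ is the unit disk and the action is translation in $\theta$. We may choose the trivialization so that $\Sigma$ meets this neighborhood in $\{q=\theta=0\}$ and $d$ is homotopic in $T$ to a $q$-circle.

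For small $\epsilon>0$ the torus
$$T'=\{\zeta^2=\epsilon^2e^{2\pi i\theta}\}$$
is $C^1$-close to a double cover of $T$, and hence is symplectic. It meets $\Sigma$ transversely and positively at the two points $P_\pm=(\pm\epsilon,0,0)$. Resolve $P_+$ and blow up $P_-$, working in very small balls. This turns $\Sigma\cup T'$ into a connected embedded symplectic surface $S\subset W$ of the stated genus and class. Since $\Sigma\cdot\Sigma=T\cdot T=0$, we have $S\cdot S=4-4=0$.

Consider the box
$$B=\{|\zeta|\le1,\ |q|\le\tfrac14,\ |\theta|\le\tfrac14\}.$$
Let $\tilde B\subset W$ be its blow-up, and put $B'=\tilde B-S$. After the substitution $\zeta\mapsto\zeta e^{-\pi i\theta}$, the set $B-(\Sigma\cup T')$ becomes the product of a twice punctured disk and a once punctured square. Its group is $\langle\mu_+,\mu_-\rangle\times\langle\mu\rangle$, where $\mu_\pm$ are meridians of the two sheets of $T'$ and $\mu$ is a meridian of $\Sigma$. The modifications at $P_\pm$ add no generators, and they make each of $\mu_+,\mu_-$ equal to $\mu$ or $\mu^{-1}$. The choice of connecting paths does not matter here, because $\mu$ is central. We conclude:
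\begin{equation}\label{box}
\text{$\pi_1B'$ is generated by $\mu$, and every meridian of $S$ in $B'$ equals $\mu^{\pm1}$.}
\end{equation}

The circle $\{|\zeta|=1,\ q=\theta=0\}$ divides $S$ into a one-holed torus and a surface $\Sigma^\circ$, the complement of a disk in $\Sigma$. Base $S$ at $(1,0,0)$. On $\Sigma^\circ$ take standard generators $a_1,\dots,b_n$ corresponding to the given ones. On the one-holed torus let $a_0$ be the circle $T'\cap\{q=\frac18\}$, joined to the base point by an embedded arc in $S\cap\tilde B$. With one of its two orientations, $a_0$ is the first member of a standard pair $a_0,b_0$. After multiplying $b_0$ on the right by a power of $a_0$, we may assume that it corresponds to a $q$-circle of $T'$. Then (1) holds.

For (2), base $W-S$ at $o=(1,\delta,0)\in B'$, with $\delta>0$ small. Take $\mu$ to be the meridian at $o$, and let $s$ be the orbit through $o$. Push $\Sigma^\circ$ off itself in a direction whose projection to $Y$ is transverse to $\pi(\Sigma)$, so that its base point moves to $o$. The orbits through the displaced surface all miss $S$. Rotating the displaced copy $\tilde b_1$ of $b_1$ by the action therefore sweeps out a torus in $W-S$, and so $s$ commutes with the lift $\tilde b_1$. It remains to show that $s^{\pm2}$ is homotopic to a lift of $a_0$.

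For this we may orient $a_0$ by increasing $\theta$. It lies in $\tilde B$ except for the two arcs
$$\alpha_\pm(\theta)=(\pm\epsilon e^{\pi i\theta},\tfrac18,\theta),\qquad \tfrac14\le\theta\le\tfrac34.$$
Push these off $S$ in the direction of increasing $|\zeta|$. Then $a_0$ has a lift of the form $g_+g_-$, where $g_\pm$ is the displaced arc $\alpha_\pm$ with its ends joined to $o$ inside $B'$.

The displaced arcs cross the region
$$\{\epsilon<|\zeta|\le1,\ |q|\le\tfrac14\}\times\{\tfrac14\le\theta\le\tfrac34\}$$
from one end to the other. This region misses $S$, it is the product of a connected space with an interval, and its two ends lie in $B'$. The loop $s$ crosses it once and otherwise lies in $B'$. So each displaced arc is homotopic to this arc of $s$, with its ends moving in $B'$. By (\ref{box}),
$$g_+,\ g_-\in\langle\mu\rangle\, s\,\langle\mu\rangle .$$
Sliding a meridian of $S$ along $\alpha_+$ and using (\ref{box}) again gives $g_+^{-1}\mu g_+=\mu^{\pm1}$. Hence $s$ normalizes $\langle\mu\rangle$, and $g_+g_-=s^2\mu^j$ for some $j$. The lift $g_+g_-\mu^{-j}$ equals $s^2$, as required.
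\end{proof}

\begin{proof}[Proof of Proposition \ref{kill}]
A trivialization of the normal bundle of $S$ can be altered by any class in $H^1(S;\ZZ)$, and $a_0,b_1$ belong to a basis of $H_1(S)$. So there is a trivialization whose push-offs of $a_0$ and $b_1$ are the lifts in Lemma \ref{lemW}(2). Use this one, the trivialization given by the push-off in Lemma \ref{lemZ}, and a diffeomorphism $S\to S_Z$ which matches the standard generators. Let $M$ be the resulting sum of $W$ and $Z$. Then
$$\chi(M)=1+0-2\chi(S)=4n+1,\qquad\sigma(M)=-1.$$

Since $Z$ is aspherical, it is not an $S^2$-bundle and contains no sphere of square $-1$. Since $\sigma(W)=-1$, the manifold $W$ is not an $S^2$-bundle either. As $\pi_2N=0$, a sphere of square $-1$ in $W$ represents $\pm[E]$, and so it meets $S$. By Theorem \ref{sum}, $M$ is symplectic and minimal.

In $\pi_1M$ the element $a_0$ commutes with $b_1$ and with $v$. The second relation in (\ref{Z1}) expresses $u$ in terms of $b_1$ and $v$, so $a_0$ commutes with $u$. Now (\ref{Z0}) gives $b_0=1$ and then $v=1$. Next (\ref{Z1}) gives $b_1=u=1$, and (\ref{Z2}) gives $a_i=b_i=1$ for $i\ge2$. The meridian is conjugate to $[u,v]^{\pm1}$, so it is trivial too.

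The group $\pi_1M$ is the pushout of
$$\pi_1(W-S)\longleftarrow\pi_1(S\times S^1)\longrightarrow\pi_1(Z-S_Z).$$
We may therefore kill the meridian and $b_0,b_1,a_2,\dots,b_n$ in all three groups, and $u,v$ in the last, without changing the pushout. The middle group becomes free on $a_0,a_1$, and by Lemma \ref{lemZ}(2) the right arrow becomes an isomorphism. So $\pi_1M\cong\pi_1W/\nc{b_0,b_1,a_2,\dots,b_n}$, and Lemma \ref{lemW}(1) finishes the proof.
\end{proof}

\section{Upper bounds from presentations}\label{sec:upper}

We can now state the two general existence theorems. The first will be deduced from the second.

\begin{thm}\label{main}
Suppose that $G$ is presented by $g\ge1$ generators and $r$ relations. For every integer $m\ge r/2$ there is a minimal $M\in\M(G)$ with
$$\chi(M)=4m+5,\qquad \sigma(M)=-1.$$
If the relators have linearly dependent images in $\ZZ^g$, for instance if $r>g$, then $m\ge (r-1)/2$ suffices. The same conclusions hold for the product of $G$ with any cyclic group.
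\end{thm}

\begin{cor}\label{bounds}
For $G$ as in Theorem \ref{main},
$$\min_{\M(G)}\chi\le 2r+7\qquad\text{and}\qquad\min_{\M(G)}(\chi+\sigma)\le 2r+6 .$$
If $r$ is even or $r>g$, both bounds can be lowered by $2$. \qed
\end{cor}

Let $F$ be a closed connected oriented surface, $\phi$ an orientation-preserving diffeomorphism fixing a point $z$, and $e:\pi_1(F,z)\to\ZZ$ a homomorphism. With $\langle s\rangle$ infinite cyclic, put
$$\Gamma(\phi,e)=\big(\pi_1(F,z)\times\langle s\rangle\big)\big/\nc{\,x^{-1}\phi_*(x)s^{e(x)}\ :\ x\in\pi_1(F,z)\,}.$$
It is enough to impose these relations for $x$ in a generating set.

\begin{thm}\label{general}
Let $m\ge0$ and let $G=\Gamma(\phi,e)/\nc{w_1,\dots,w_{2m}}$, where the $w_j$ are any elements of $\Gamma(\phi,e)$. Then there is a minimal $M\in\M(G)$ with $\chi(M)=4m+5$ and $\sigma(M)=-1$.
\end{thm}

\begin{proof}
Write $w_j=x_js^{k_j}$ with $x_j\in\pi_1F$. After an isotopy, $\phi$ is the identity on a neighborhood of a disk $D$ with $z\in\partial D$.

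\medskip
\noindent{\em Step 1. We may assume that the $x_j$ are, up to conjugacy, standard generators of an embedded subsurface $A\subset F-D$ of genus $m$ with connected boundary.}

If $m=0$, let $A$ be a disk. Otherwise map a wedge of $2m$ circles generically into $F$ so that the $j$-th circle is freely homotopic to $x_j$. Arrange that the $4m$ ends leave the vertex in the same cyclic order as standard generators of a surface of genus $m$ do. Move all double points into the interior of $D$ by an ambient isotopy, and remove them as in (B). The wedge is now embedded in $F^+$. A regular neighborhood of a graph in an oriented surface is determined by the cyclic orders at its vertices. So a regular neighborhood $A$ of the wedge has genus $m$ and one boundary circle, and the $2m$ circles are standard generators.

Let $\phi^+$ equal $\phi$ outside $U$, and equal the diffeomorphism $\kappa$ of (\ref{kappa}) on $U$. Let $e^+$ be the pullback of $e$ to $F^+$. The relations of $\Gamma(\phi^+,e^+)$ with $x\in\pi_1U$ say exactly that $\pi_1U$ is trivial, and those with $x$ outside $U$ are the relations of $\Gamma(\phi,e)$. So the two groups are isomorphic, and the $j$-th circle corresponds to a conjugate of $x_j$. We drop the superscripts, choose a new small disk $D$ as before, and isotope $A$ off $D$.

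\medskip
\noindent{\em Step 2. We add a handle and change the monodromy so that it moves a curve across $A$.}

Replace $D$ by a one-holed torus $H$, and call the new closed surface $F'$. Let $c,d$ be simple closed curves in the interior of $H$ which cross once. Extend $\phi$ over $H$ by the identity, and represent $e$ by a map $f:F'\to S^1$ which vanishes near $H$. Fix an area form on $F'$. After an isotopy supported away from $H$, we may assume that $\phi$ preserves it.

Let $R\subset F'-\operatorname{int}A$ be the union of $H$, an outer collar of $\partial A$, and a band joining the two and missing $z$. Then $R$ has genus one and two boundary circles, one of which is $\partial A$. The group $\pi_1(R,z)$ is free on suitably based copies of $c$, $d$ and $\partial A$. Choose a curve $c'\subset R$ such that $c$, $c'$ and $\partial A$ bound a pair of pants $P\subset R$. Put $A'=A\cup P$, and orient $c$ and $c'$ so that they are homologous in $A'$.

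Neither $c$ nor $c'$ separates $R$. So there is a diffeomorphism $\psi$, supported in the interior of $R$, with $\psi(c)=c'$ as oriented curves. In the homology of the torus obtained by capping both boundary circles of $R$, it fixes $[c]$ and sends $[d]$ to $[d]+k[c]$ for some $k$. Precomposing with Dehn twists about a parallel copy of $c$, we arrange that $k=1$. It follows that
\begin{equation}\label{psid}
\psi_*(d)\ \text{ generates }\ \pi_1R/\nc{d,\partial A}\cong\ZZ .
\end{equation}
We may also take $\psi$ to preserve area: first arrange this near $c$, and then apply Moser's theorem in the connected surface $R-c$.

Let $N=N(\psi\circ\phi,e)$, formed with the map $f$. It is aspherical because $F'$ has positive genus.

\medskip
\noindent{\em Step 3. We find a symplectic surface of genus $m+1$ in $N$.}

Choose $h:A'\to S^1$, vanishing on a neighborhood of $P$, which has degree $k_j$ on $x_j$. Since $\psi\phi(c)=c'$ and $f=0$ on $c$, the annulus $c\times[0,1]\times\{0\}$ runs from the copy of $c$ at $\tau=\theta=0$ to the copy of $c'$ there. Therefore
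$$\Sigma=\big(c\times[0,1]\times\{0\}\big)\ \cup\ \{(x,0,h(x)):x\in A'\}$$
is a closed surface with corners along two circles. It is orientable by our choice of orientations of $c$ and $c'$, it has genus $m+1$, and the orbit map embeds it. Give it the orientation of $A'$.

The form (\ref{omega}) vanishes on the annulus and equals $\omega_F$ on the graph of $h$. The corners are $c\times\{0\}\times\{0\}$ and $c\times\{1\}\times\{0\}$. Near each of them $\Sigma$ lies in $\{\theta=0\}$, where $\omega$ restricts to $\omega_F$ because $f$ vanishes near $c$. There $\Sigma$ is the product of $c$ with an L-shaped arc in the plane spanned by $\tau$ and the direction normal to $c$ in $F'$. Round this arc, keeping both coordinates monotone. Then $\Sigma$ is smooth, the orbit map still embeds it, and $\omega|_\Sigma\ge0$.

Regard $d$ as the circle $d\times\{\frac12\}\times\{0\}$. Its image in the orbit space crosses that of $\Sigma$ exactly once, and the torus $T=d\times\{\frac12\}\times S^1$ is Lagrangian. Orient $T$ so that $\Sigma\cdot T=1$.

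We perturb $\omega$ in the manner of \cite[Lemma 1.6]{Gompf}. Both surfaces have square zero, so a closed 2-form $\eta$ Poincar\'e dual to $[\Sigma]+[T]$ has integral $1$ over each. Hence there are 1-forms $\lambda_\Sigma$ on $\Sigma$ and $\lambda_T$ on $T$ such that $\eta|_\Sigma+d\lambda_\Sigma$ and $\eta|_T+d\lambda_T$ are positive area forms. Some 1-form $\lambda$ on $N$ restricts to both of them: near $\Sigma\cap T$ add their pullbacks under the two projections of a product chart, and patch this with extensions elsewhere by a partition of unity. For small $\varepsilon>0$ the form $\omega+\varepsilon(\eta+d\lambda)$ is symplectic, and it is positive on $\Sigma$ and on $T$. So the hypotheses of Proposition \ref{kill} hold, with $n=m+1$.

\medskip
\noindent{\em Step 4. We compute the fundamental group.}

The curve $\partial A$ divides $\Sigma$ into a one-holed torus and the graph of $h|_A$. Choose standard generators accordingly, so that $a_2,b_2,\dots,a_n,b_n$ are conjugate in $\pi_1N$ to the elements $w_j=x_js^{k_j}$. On the one-holed torus let $a_1$ be parallel to $c$, and let $b_1$ run once along the annulus and return through $P$. Both $\phi$ and $f$ are trivial on $H$, and $\psi(H)\subset R$. Sliding the vertical segment of $b_1$ to $\{z\}\times[0,1]$ through $H\times[0,1]$ therefore shows that $b_1^{\pm1}$ is conjugate to $ty$ for some $y\in\pi_1(R,z)$.

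Proposition \ref{kill} now gives a minimal symplectic $M$ with $\chi(M)=4m+5$, $\sigma(M)=-1$ and
$$\pi_1M\cong\pi_1N/\nc{d,\ ty,\ w_1,\dots,w_{2m}} .$$
In this group each $x_j$ is a power of the central element $s$. So $\partial A$, a product of commutators of the $x_j$, is trivial. By (\ref{pi1N}) we have $\psi_*(d)=t^{-1}dt=1$. Then (\ref{psid}) shows that all of $\pi_1R$ is trivial. In particular $y=1$, and so $t=1$. Thus
$$\pi_1M\cong\pi_1N/\nc{t,\ \pi_1R,\ w_1,\dots,w_{2m}}.$$
By (A), $\psi_*$ may now be erased from the relations (\ref{pi1N}). Killing $\pi_1H$ turns $\pi_1F'$ back into $\pi_1F$, and the remaining generator $\partial A$ of $\pi_1R$ is already killed by the $w_j$. What is left is $\Gamma(\phi,e)/\nc{w_1,\dots,w_{2m}}=G$.
\end{proof}

To deduce Theorem \ref{main} we need free groups to have the form $\Gamma(\phi,e)$. The next lemma shows this, and shows that one relator in the commutator subgroup can be included at no cost. It is related to Harer's theorem \cite{Harer} on the homotopy classes of fibered knots, but we argue directly.

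\begin{lem}\label{onerel}
Let $Q=\langle x_1,\dots,x_g\mid w\rangle$, where $g\ge1$ and $w$ is a possibly trivial element of the commutator subgroup of the free group. For every $k\ge0$, the group $Q\times\ZZ/k\ZZ$ has the form $\Gamma(\phi,e)$.
\end{lem}

\begin{proof}
Write $w=\prod_{i=1}^\ell[u_i,v_i]$, where $\ell\ge0$ and the $u_i,v_i$ are words in the $x_j$. Build a closed oriented surface $F$ of genus $\ell+g$ from a 0-handle $D$, 1-handles labeled $p_i,q_i,x_j,y_j$, and a 2-handle attached along $\prod[p_i,q_i]\prod[x_j,y_j]$. Take $z$ on the common boundary of $D$ and the 2-handle, away from the 1-handles.

Represent the $2\ell+g$ words
$$p_iu_i^{-1},\qquad q_iv_i^{-1},\qquad y_j$$
by closed curves $\gamma_\nu$ which miss the 2-handle and run through the 1-handles along disjoint parallels of the cores. Their double points lie in $D$, and $\pi_1F/\nc{\gamma_\nu}\cong Q$. Each of the handles $p_i,q_i,y_j$ is traversed exactly once, by the corresponding curve $\gamma_\nu$. Join the ends of its cocore to $z$ through the 2-handle. This gives a based loop $\alpha_\nu$ which crosses $\gamma_\nu$ once and misses the other curves and the interior of $D$. There are $2\ell+g$ of these loops, fewer than the rank of $H_1(F)$. So there is a homomorphism $e:\pi_1F\to\ZZ$ with image $k\ZZ$ which vanishes on all of them.

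Remove the double points as in (B), and pull $e$ back to $F^+$. The $\gamma_\nu$ are now simple and disjoint. Let $\psi$ be the product of the Dehn twists about them, and let $\phi=\psi\circ\kappa$, where $\kappa$ is supported in $U$ and satisfies (\ref{kappa}) there.

The element $\alpha_\nu^{-1}\phi_*(\alpha_\nu)$ is conjugate to $\gamma_\nu^{\pm1}$, and $e(\alpha_\nu)=0$. So every $\gamma_\nu$ is trivial in $\Gamma(\phi,e)$. Given this, (A) reduces the defining relations to $x=\kappa_*(x)s^{e(x)}$. Those with $x\in\pi_1U$ kill $\pi_1U$, and by (A) again the rest reduce to $s^{e(x)}=1$. Hence
$$\Gamma(\phi,e)\cong\big(\pi_1F/\nc{\gamma_\nu}\big)\times\ZZ/k\ZZ\cong Q\times\ZZ/k\ZZ.$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat $G\times\ZZ/k\ZZ$ for any $k\ge0$; the case $k=1$ is $G$ itself. By Lemma \ref{onerel} with $w=1$, this group is the quotient of some $\Gamma(\phi,e)$ by $r$ relators. If $2m\ge r$, add trivial relators until there are $2m$, and apply Theorem \ref{general}.

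Now suppose that the relators $w_1,\dots,w_r$ are linearly dependent in $\ZZ^g$. Replacing $w_i$ by $w_iw_j^{\pm1}$, with $j\ne i$, does not change $G$, and it performs a row operation on the matrix of exponent sums. Such operations can produce a zero row, that is, a relator $w$ in the commutator subgroup. Apply Lemma \ref{onerel} with this $w$. Only $r-1$ relators remain, so Theorem \ref{general} applies whenever $2m\ge r-1$.
\end{proof}

\section{Bounds for particular classes of groups}\label{sec:classes}

\subsection{Groups with few relations}
Free groups were realized with $\chi=12$ in \cite{BK} and with $\chi=10$ in \cite{BK4}. The second general theorem of \cite{BK} realizes the groups $\pi_1F/\nc{x^{-1}\phi_*(x)}$ with $\chi=12$. The cases $m=0$ and $m=1$ of our theorems improve these numbers.

\begin{cor}\label{few}
There is a minimal $M\in\M(G)$ with $\sigma(M)=-1$ and
\begin{enumerate}
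\item $\chi(M)=5$, if $G$ is free of finite positive rank, or has a finite presentation whose only relator lies in the commutator subgroup, or is the product of such a group with a cyclic group;
\item $\chi(M)=9$, if $G$ has a finite presentation with at most two relations, or if $G=\pi_1F/\nc{x^{-1}\phi_*(x)}$ for an orientation-preserving based diffeomorphism $\phi$ of a closed surface $F$.
\end{enumerate}
\end{cor}

\begin{proof}
For the last case use Theorem \ref{general} with $e=0$, $w_1=s$ and $w_2=1$. The others follow from Theorem \ref{main}.
\end{proof}

For example, (1) applies to $\ZZ^3=\langle x,y\mid[x,y]\rangle\times\ZZ$.

\subsection{Groups with aspherical presentations}
Call a presentation {\em aspherical} if its 2-complex is aspherical.

\begin{thm}\label{asph}
If $G$ has an aspherical presentation with $g\ge1$ generators and $r$ relations, then
$$2r-2g+2\le\min_{\M(G)}\chi\le2r+7 .$$
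For every $r\ge3$ there is a group $G_r$ with two generators and $r$ relations such that
$$2r-2\le\min_{\M(G_r)}\chi\le2r+5,\qquad 4\lfloor r/2\rfloor\le\min_{\M(G_r)}(\chi+\sigma)\le4\lfloor r/2\rfloor+4 .$$
Consequently, if $\alpha g+\beta r+\gamma$ is an upper bound for $\min\chi$, or for $\min(\chi+\sigma)$, which is valid for all presentations, then $\beta\ge2$.
\end{thm}

\begin{proof}
For an aspherical presentation, $H^4(G;\RR)=0$ and $1-b_1(G)+b_2(G)=1-g+r$. The first assertion follows from Lemma \ref{lower} and Corollary \ref{bounds}.

Let $G_r$ have generators $x,y$ and relators $\prod_{i=1}^{100}xy^{100j+i}$ for $j=1,\dots,r$. No exponent of $y$ occurs twice, so a piece contains at most one letter $x$, and the presentation satisfies the small cancellation condition $C'(1/6)$. No relator is a proper power, so the presentation is aspherical (see \cite{LS}). Now use Lemma \ref{lower}, the congruence (\ref{mod4}), and the case $r>g$ of Theorem \ref{main}.
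\end{proof}

The double of a 2-handlebody built from the presentation has $\chi=2r-2g+2$. So for a group with an aspherical presentation the symplectic minimum of $\chi$ exceeds the smooth minimum by at most $2g+5$, however many relations there are. A term linear in $g$ is necessary, because for free groups the excess is at least $\frac45(g-1)$ by \cite{Kot2}.

\subsection{Products with $\ZZ$}
For the following groups our manifolds minimize $\chi+\sigma$.

\begin{thm}\label{exact}
Let $Q$ have a finite aspherical presentation with an odd number $r$ of relators, all in the commutator subgroup, and let $G=Q\times\ZZ$. Then
$$\min_{\M(G)}(\chi+\sigma)=2r+2\qquad\text{and}\qquad 2r+1\le\min_{\M(G)}\chi\le2r+3 .$$
\end{thm}

\begin{proof}
Theorem \ref{main} with $m=(r-1)/2$ gives a manifold with $\chi=2r+3$ and $\sigma=-1$.

If the presentation has $g$ generators, then $b_1(G)=g+1$, $b_2(G)=r+g$ and $H^4(G;\RR)=0$. By Lemma \ref{lower}, every $M\in\M(G)$ has $\chi-\sigma\ge2r$ and $\chi+\sigma\ge 2r$. Since $r$ is odd, (\ref{mod4}) improves the second inequality to $\chi+\sigma\ge2r+2$. Adding this to the first gives $\chi\ge2r+1$.
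\end{proof}

The product of a wedge of $k$ circles with a wedge of $\ell$ circles is an aspherical 2-complex with $k\ell$ two-cells, each attached along a commutator. This gives the second theorem of the introduction.

\section{Concluding remarks}\label{sec:final}

Theorem \ref{asph} settles the coefficient of $r$ in a general bound $\min\chi\le\alpha g+\beta r+\gamma$. Our bound has $\alpha=0$. If some bound held with $\alpha<0$, then free groups of large rank would be fundamental groups of symplectic 4-manifolds with negative Euler characteristic. These could not be blow-ups of ruled surfaces, so Gompf's question (see \cite{Kot2}) would have a negative answer. This argument says nothing about presentations with $r\ge g$, and our construction does not answer the following.

\begin{quest}
Is there a constant $C$ such that $\min_{\M(G)}\chi\le 2(r-g)+C$ for all presentations with $r\ge g$?
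\end{quest}

We have not determined the best additive constant for $\chi$. The group $\ZZ$ has a presentation with $r=0$, and it has $\min\chi\ge2$ and $\min(\chi+\sigma)=4$ by \cite{BK}. So the least $\gamma$ for which $\min\chi\le2r+\gamma$ always holds lies between $2$ and $7$. For $\chi+\sigma$ and even $r$, neither the coefficient nor the constant in the general bound $2r+4$ can be lowered.

The remaining unit of negative signature comes from the blow-up in Lemma \ref{lemW}, which is what makes two loops commute. Baykur \cite{Baykur} has recently used a commutation relation of a similar kind to construct small simply connected symplectic manifolds with signature zero. It would be interesting to know whether every group with $r$ relations can be realized with $\sigma=0$ and $\chi\le2r+6$.

\end{document}
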